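# Stable and unstable algebraic polaritons in Bose-Einstein condensates in optical lattices

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine when the algebraic polariton of a Raman-coupled condensate in an optical lattice withstands small perturbations. The linearized Maxwell-Bloch system is reduced exactly to one scalar equation. Without atomic interaction the soliton is spectrally stable at every velocity. With interaction of any nonzero strength, the fastest solitons remain spectrally stable and the slowest are exponentially unstable. For weak or moderate interaction the boundary between the two kinds is located up to constant factors, and for strong interaction an unstable velocity is found explicitly. We also prove that, without interaction, a soliton containing at least as many Stokes as pump photons is nonlinearly unstable.

## 1. INTRODUCTION

A pair of Raman fields can transfer cold atoms between neighbouring sites of a two-species optical lattice [1]. The transfer acts back on the light, so optical pulses travel together with an atomic excitation. Maimistov and Kazantseva [2] derived generalized Maxwell-Bloch equations for this process and found two steady state waves. One is a bright-dark pair. It rides on a continuous pump in an unexcited medium, and this background has the usual Raman gain. The other is an algebraic soliton without background. Its stability was not examined.

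Without atomic interaction this soliton is the Lorentzian $2\pi$ pulse of coherent Raman scattering [3-5]. Group velocity mismatch is essential for it: in the standard transient Raman model, solitons of finite-energy pulses are not permanent [6]. Related two-colour solitons were studied for gas-filled fibres [7]. We know of no stability theorem for the Lorentzian pulse, with or without interaction. The problem is difficult because the energy is indefinite, the spectrum has no gap, and the tails decay slowly.

Here we pass from the existence of these polaritons to their stability. Results 1-3 of Section 4 concern exponential growth, and Result 4 concerns nonlinear decay. Similar effects are known in other models: instabilities of gap solitons [8] and the one-sided instability of embedded solitons [9].

## 2. MODEL AND ALGEBRAIC SOLITON

Let $E_1,E_2$ be the pump and Stokes envelopes, with group velocities $V_1>V_2$. Let $s$ be the atomic coherence and $J$ the fraction of transferred atoms. The heavy-exciton equations of [2] have the normalized form

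$$(\partial_z-\partial_\tau)E_1=iE_2s,\qquad(\partial_z+\partial_\tau)E_2=iE_1s^*,$$
$$\partial_\tau s=2ibJs+i(1-2J)E_1E_2^*,\qquad\partial_\tau J=2\,\mathrm{Im}(E_1^*E_2s),\tag{1}$$

with $|s|^2=J(1-J)$, and $s=J=0$ at $\tau\to-\infty$. The conservation laws fix one conjugation and one sign that are misprinted in [2]. Here

$$z=\frac x{x_0},\quad\tau=\frac{t-x/V_*}{t_0},\quad\frac2{V_*}=\frac1{V_1}+\frac1{V_2},\quad t_0=\frac{x_0}2\Big(\frac1{V_2}-\frac1{V_1}\Big),$$

and $x_0$ is the Raman coupling length. In the notation of [2], the interaction parameter is $b=-N_0\Delta U\,t_0/\hbar$. A constant detuning is removed by multiplying $E_1$ and $s$ by $e^{i\,\mathrm{const}(\tau+z)}$.

For $-1<\nu<1$ put

$$\gamma^{-2}=1+\tfrac14b^2(1-\nu^2),\qquad m=\tfrac12b\gamma\sqrt{1-\nu^2},\qquad\varepsilon=1+\nu,$$

so that $m^2+\gamma^2=1$. We introduce $\xi=\gamma(\tau+\nu z)/\sqrt{1-\nu^2}$, $Z=\gamma\sqrt{1-\nu^2}\,z$, and real variables defined by

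$$E_1=\frac{\gamma A_1e^{i\varphi_1}}{\sqrt{1-\nu}},\quad E_2=\frac{\gamma A_2e^{-i\varphi_2}}{\sqrt{1+\nu}},\quad s=i\gamma(U+iW)e^{i(\varphi_1+\varphi_2)},\quad J=\gamma^2R.$$

Let a prime or $\partial$ denote $\partial_\xi$, and let $D_1=\partial-(1+\nu)\partial_Z$, $D_2=\partial+(1-\nu)\partial_Z$. Then (1) becomes

$$D_1A_1=A_2U,\quad D_2A_2=A_1U,\quad A_1D_1\varphi_1=A_2W,\quad A_2D_2\varphi_2=A_1W,$$
$$U'=-\Omega W+A_1A_2(1-2\gamma^2R),\quad W'=\Omega U,\quad R'=2A_1A_2U,\tag{2}$$

where $\Omega=4mR-\varphi_1'-\varphi_2'$ and $U^2+W^2=R(1-\gamma^2R)$.

Write $r=\sqrt{1+\xi^2}$, $\rho=r^{-2}$ and $h=-\xi\rho$. The algebraic soliton of [2] is

$$A_{1,2}=1/r,\quad\varphi_{1,2}=m\arctan\xi,\quad U=h,\quad W=m\rho,\quad R=\rho.\tag{3}$$

Its velocity increases from $V_2$ to $V_1$ as $\nu$ runs from $-1$ to $1$. Its photon numbers $N_j=\int|E_j|^2d\tau$ satisfy

$$N_1N_2=\pi^2\gamma^2,\qquad N_1/(N_1+N_2)=\varepsilon/2.$$

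## 3. EQUATIONS FOR PERTURBATIONS

### 3.1. Exact reduction

Let us consider solutions of the complexified linearized equations proportional to $e^{\kappa Z}$, with $\mathrm{Re}\,\kappa>0$. A nonzero solution is an *unstable mode* if the field perturbations belong to $H^1(\mathbb R)$ and the atomic perturbations are bounded and vanish at $\xi\to-\infty$. The soliton is *spectrally stable* if it has no such mode.

Now $D_1=\partial-\mu$ and $D_2=\partial+\mu_2$, where $\mu=\varepsilon\kappa$ and $\mu_2=(1-\nu)\kappa$. We also put $D=(D_1+D_2)/2=\partial-\nu\kappa$.

Denote the perturbations of $\ln A_{1,2},\varphi_{1,2},U,W,R$ by $p_{1,2},q_{1,2},X,Y,j$. Let $p=p_1+p_2$ and $\zeta=4mj-2m\rho p-q_1'-q_2'$. The identities $h^2=\rho-\rho^2$ and $h'=\rho-2\rho^2$ give

$$D_{1,2}\,p_{1,2}=\mp h(p_1-p_2)+X,\qquad D_{1,2}\,q_{1,2}=\mp m\rho(p_1-p_2)+Y,\tag{4}$$
$$j'=2\rho(X+hp),\qquad Y'=mj'+h\zeta,$$
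$$X'=-2\rho j+2m\rho(mj-Y)-m\rho\zeta+\rho(1-2\rho)p.\tag{5}$$

The linearized constraint is $2hX+2m\rho Y=(1-2\gamma^2\rho)j$. Since $h^2+(\frac12-\rho)^2=\frac14$, its solutions are uniquely parametrized by

$$j=h\vartheta+m\rho\eta,\qquad X=(\tfrac12-\rho)\vartheta+mh\eta,\qquad Y=mj-\eta/2.\tag{6}$$

In these variables (5) is equivalent to

$$\vartheta'=2\rho(p+m\zeta),\qquad\eta'=-2h\zeta.\tag{7}$$

The first equations in (4) are the Manley-Rowe relations $D_1(2\rho p_1)=D_2(2\rho p_2)=j'$. The operators $D_{1,2}$ are invertible on functions of polynomial growth. Hence there is a potential $\psi$ with

$$j=D_1D_2\psi,\qquad2\rho p_1=D_2\psi',\qquad2\rho p_2=D_1\psi'.\tag{8}$$

We define

$$\mathcal L=r^2D_1D_2+2\xi D=r(D_1D_2-\rho^2)r,\qquad f=\mathcal L\psi,\qquad\chi=\rho\zeta.$$

By (6)-(8), $f=-\xi(\vartheta-2D\psi)+m\eta$ and $f'=2D\psi-\vartheta$. Therefore $f''=-2m\chi$.

The phase equations in (4) give $D_1D_2(q_1+q_2)=-2m\kappa^2\psi'+2mDj-D\eta$. Applying $D_1D_2$ to the definition of $\zeta$, we find

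$$D_1D_2\zeta+2D(h\zeta)=-4m\kappa(\kappa+\nu D)j+2m\kappa^2\psi''.$$

The left side equals $\mathcal L\chi$. Thus the sixth-order problem takes the form

$$\mathcal L\psi=f,\quad f''=-2m\chi,\quad\mathcal L\chi=mK\psi,\qquad K=2\kappa^2\partial^2-4\kappa(\kappa+\nu D)D_1D_2.\tag{9}$$

If $f=0$, then $\psi=\chi=0$, and (4)-(8) show that the whole perturbation vanishes.

### 3.2. Behaviour at infinity

For large $|\xi|$, write the linearized system for $\delta E_1,\delta E_2,\delta s$. Its matrix tends to a diagonal one with entries $\mu,-\mu_2,0$, each occurring twice. The $O(1/\xi)$ terms lie outside the diagonal blocks and have integrable derivatives. A substitution $1+O(1/\xi)$ therefore leaves only an integrable remainder.

By Levinson's theorem [10], at each end there is a fundamental system asymptotic to $e^{\mu\xi},e^{-\mu_2\xi},1$ times the coordinate vectors. So the unstable modes are exactly the solutions that are $O(e^{\mu\xi})$ at $-\infty$ and bounded at $+\infty$. Their field components are $O(1/\xi)$ at $+\infty$.

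For complex $\kappa$ we rotate the $\xi$ axis, as in the complex scaling method [11], to the line $e^{-i(\arg\kappa)/2}\mathbb R$. The coefficients are analytic in the sectors swept out.

The bounds at infinity survive the rotation. Indeed, join a distant point of the new line to the real axis by a segment on which $\mathrm{Re}\,\kappa\xi$ is constant. Along it the constant matrix acts skew-Hermitianly, while the $O(1/\xi)$ terms have a bounded integral, so Gronwall's inequality applies. The functions $\psi,f,\chi$ are combinations of the unknowns with rational coefficients. They obey the same bounds up to powers of $r$.

From now on $\xi$ lies on this line, which is the real axis when $\kappa>0$. Inequalities between points, and $\xi_+=\max(\xi,0)$, refer to the real parameter along it. In estimates $r$ means $|r|\asymp1+|\xi|$. The gain from the rotation is that $\mathrm{Re}\,\kappa\xi\ge|\kappa\xi|/\sqrt2$ for $\xi>0$.

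### 3.3. Integral equation

Put $k=|\kappa|$ and $k_0=\min(k,1)$. In this subsection the constants in $\lesssim$ are absolute.

Let $e^{-\kappa\xi}M(\xi)$ be the Jost solution of $u''=(\kappa^2+\rho^2)u$:

$$M(\xi)=1+\int_\xi^\infty\frac{1-e^{-2\kappa(y-\xi)}}{2\kappa}\rho^2(y)M(y)\,dy.$$

The usual Volterra iteration [12] gives $|M|\lesssim\min(r,1+1/k)$ and $|M'|\lesssim1$. For $\xi\ge0$ it gives $M=1+O(r^{-2})$ and $M'=O(r^{-3})$. Thus $n=M/r$ satisfies

$$|n|\lesssim\frac1{1+k_0r},\quad|n'|\lesssim\frac1r\quad(\text{all }\xi);\qquad|n|\lesssim\frac1r,\quad|n'|\lesssim\frac1{r^2}\quad(\xi\ge0).\tag{10}$$

The Wronskian $w=2n(0)[\kappa n(0)-n'(0)]$ is unchanged by the rotation and is continuous in $\mathrm{Re}\,\kappa\ge0$. It has no zero with $\mathrm{Re}\,\kappa>0$, because $\rho^2>0$. For imaginary $\kappa$, flux conservation gives $|w|\ge2k$. At $\kappa=0$ we have $n=n_0=\pi/2-\arctan\xi$ and $w=\pi$. Finally, $w=2\kappa+O(1)$ for large $k$. Hence $|w|\asymp1+k$.

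The kernel of $G=-\mathcal L^{-1}$ is

$$G(\xi,y)=\frac1w\begin{cases}e^{\mu(\xi-y)}\,n(-\xi)n(y),&\xi<y,\\ e^{-\mu_2(\xi-y)}\,n(\xi)n(-y),&\xi>y.\end{cases}\tag{11}$$

Both $G$ and $\partial$ are symmetric for the bilinear pairing $[u,v]=\int u(-y)v(y)\,dy$.

Let $\partial^{-1}$ denote integration from $-\infty$. Let $F_\xi(y)$ equal $\xi+y$ for $\xi+y>0$ and zero otherwise, so that $\partial^{-2}\chi(\xi)=[F_\xi,\chi]$. Then (9) becomes

$$f=m^2\mathcal Kf,\qquad(\mathcal Kf)(\xi)=-2B(F_\xi,f),\qquad B(\tilde f,f)=[G\tilde f,KGf].\tag{12}$$

Put $\psi=-Gf$, $P=\kappa\psi$ and $Q=\kappa D_1\psi$, and use tildes for the same quantities formed from $\tilde f$. We have $D_1D_2\psi=\rho f+2h(P+Q/\kappa)$. After one integration by parts,

$$B=\mathrm{Sym}\Big\{-4[\nu\tilde Q+\mu\tilde P,\ \rho f+2hP]+8\varepsilon[h\tilde P,Q]+2[\tilde Q+\mu\tilde P,\ Q+\mu P]\Big\},\tag{13}$$

where Sym averages over the exchange $f\leftrightarrow\tilde f$. The remaining term, $-8\nu\kappa^{-1}[\tilde Q,hQ]$, is antisymmetric because $h$ is odd. It drops out since $B$ is symmetric. This cancellation makes the estimates uniform at $\kappa\to0$.

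Let $\mu_0=\min(|\mu|,1)$, $L=\ln(e+1/|\mu|)$ and $\Theta=e^{\mathrm{Re}(\mu\xi)/2}$. We work with continuous functions of finite norm

$$\|f\|=\sup|f|/H,\qquad H=(1+\mu_0L\xi_+)\Theta.$$

Every unstable mode gives such an $f$. Note that $\mu_0L\lesssim1$ and $\varepsilon k_0/2\le\mu_0\le2k_0$.

Suppose $\|f\|\le1$. For $\xi<y$, treating $y\ge0$ and $y<0$ separately in (10), we obtain

$$|n(-\xi)n(y)|\lesssim\frac1{(1+k_0r(\xi))\,r(y)},\qquad|n'(-\xi)n(y)|\lesssim\frac1{r(\xi)r(y)}.$$

The same bounds hold for the reflected products when $\xi>y$.

After multiplication by $\Theta(y)/\Theta(\xi)$, both exponentials in (11) are at most $e^{-|\mu||\xi-y|/3}$. The second is also at most $e^{-k|\xi-y|/\sqrt2}$. The integrals of $(1+\mu_0Ly_+)/r(y)$ against these two bounds are $O(L\mu_0/|\mu|)$ and $O(Lk_0/k)$, respectively.

The operator $D_1$ replaces $n(-\xi)$ by $-n'(-\xi)$ in the first line of (11), and $n(\xi)$ by $n'(\xi)-2\kappa n(\xi)$ in the second. It follows that

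$$|P|\lesssim\frac{\mu_0}{|\mu|}\frac{k_0L\,\Theta}{1+k_0r},\qquad|Q|+|\mu P|+|hP|\lesssim\frac{k_0L\,\Theta}r,\qquad|\rho f|\lesssim\frac\Theta r.\tag{14}$$

Since $\Theta(y)\Theta(-y)=1$, formula (13) now gives

$$|B(\tilde f,f)|\lesssim k_0L(1+k_0L)\,\|\tilde f\|\,\|f\|.\tag{15}$$

Directly from the definitions,

$$\|F_\xi\|\le\min\Big(\frac1{\mu_0L},\frac3{|\mu|}\Big)H(\xi),\qquad\|\partial_\xi F_\xi\|\le\Theta(\xi).\tag{16}$$

Two further facts are needed for real $\kappa>0$.

First, for $\kappa$ in a compact interval, (11) shows that $\mathcal Kf$ and its first two derivatives are $O(\Theta r^{-3})\|f\|$. Thus $\mathcal K$ is real and compact. After division by the weight $H$, it depends continuously on $\kappa$ and $\nu$ in operator norm.

Second, a nonzero solution of (12) gives an unstable mode. It is smooth by (9). Define $j,p_{1,2}$ by (8), put $\vartheta=2D\psi-f'$ and $\eta=(f-\xi f')/m$, and obtain $X,Y,q_{1,2}$ from (6) and (4). The difference between $r^2\chi$ and $4mj-2m\rho p-q_1'-q_2'$ is annihilated by $D_1D_2$. It is bounded by a power of $r$ times $\Theta$, so it vanishes. All the linearized equations therefore hold, and Section 3.2 supplies the boundary conditions.

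## 4. STABLE AND UNSTABLE STEADY STATE WAVES

### 4.1. Spectrally stable solitons

Let us introduce the parameter

$$\Gamma=\frac{m^2}\varepsilon\ln\frac4\varepsilon=\frac{b^2\gamma^2}4(1-\nu)\ln\frac4{1+\nu}.$$

We have $k_0L\lesssim\ln(4/\varepsilon)$ for every $k$. Hence (15) and (16) give

$$\|m^2\mathcal K\|\lesssim m^2\frac{k_0}{\mu_0}(1+k_0L)\lesssim\Gamma$$

throughout the half-plane $\mathrm{Re}\,\kappa>0$. For small $\Gamma$, equation (12) has only the zero solution.

**Result 1.** *There is an absolute constant $c>0$ such that the soliton (3) is spectrally stable whenever $\Gamma\le c$. This includes every velocity when $b=0$, and all velocities sufficiently close to $V_1$ for any $b$.*

### 4.2. Slow solitons

Now let $m\to0$ and $\Gamma\to\infty$, which forces $\varepsilon\to0$. We take real $\kappa$ such that

$$\mu=a\,m^2\ln(1/m^2),\qquad1\le a\le10.$$

Then $\mu\to0$ and $m^2L/\mu\to1/a$. Also $\kappa\to\infty$: if $\varepsilon\le m^2$, then $\kappa\ge\ln(1/m^2)$, and otherwise $\kappa\ge(1+o(1))\Gamma$.

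In this limit $w/2\kappa\to1$, while $M\to1$ and $M'\to0$ uniformly. Define

$$\ell(f)=\int_0^\infty e^{-\mu y}\frac{f(y)}{r(y)}\,dy,\qquad\|\ell\|\lesssim L.$$

For bounded $\xi$ and $\|f\|\le1$, the region $y<\max(\xi,0)$ in (11) contributes only $O(1)$ to $P$ and $Q$. Therefore

$$P=-\frac{\ell(f)}{2r}+o(L),\qquad Q=-\frac{h\,\ell(f)}{2r}+o(L).$$

By (14), the integrands in (13) are $O(L^2r^{-2})$, so we may pass to the limit under the integral. Using $\nu\to-1$ and $\int h^2\rho\,d\xi=\pi/8$, we obtain

$$B(\tilde f,f)=10[\tilde Q,Q]+o(L^2)=-\frac{5\pi}{16}\ell(\tilde f)\ell(f)+o(L^2),$$

uniformly for $\|f\|,\|\tilde f\|\le1$. Together with (16), this gives

$$m^2\mathcal Kf=\frac{5\pi}8m^2\ell(f)\,v+\mathcal K_1f,\qquad v(\xi)=\ell(F_\xi),\qquad\|\mathcal K_1\|\to0.$$

Here $\|v\|\lesssim1/\mu$, and

$$\ell(v)=\int_0^\infty\!\!\int_0^\infty\frac{(\xi+y)e^{-\mu(\xi+y)}}{r(\xi)r(y)}\,d\xi\,dy=(2+o(1))\frac L\mu.$$

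Equation (12) has a nonzero solution if

$$\Phi(a)\equiv\frac{5\pi}8m^2\ell\big((1-\mathcal K_1)^{-1}v\big)=1.$$

The function $\Phi$ is real and continuous, and $\Phi(a)\to5\pi/(4a)$ uniformly. So there is a root $a=5\pi/4+o(1)$.

**Result 2.** *There are absolute constants $c_1,C>0$ such that the soliton has an unstable mode with real $\kappa$ whenever $|m|\le c_1$ and $\Gamma\ge C$. As $m\to0$ and $\Gamma\to\infty$, there is such a mode with*

$$\kappa=\Big(\frac{5\pi}4+o(1)\Big)\frac{m^2}\varepsilon\ln\frac1{m^2}.$$

*In particular, for every $b\ne0$, all solitons with velocity sufficiently close to $V_2$ are unstable.*

We have $m^2\le b^2\varepsilon/2$ and $\Gamma\le\frac12b^2\ln(4/\varepsilon)$. Hence, in any bounded range of $b$, large $\Gamma$ already implies small $m$. In such a range Results 1 and 2 match up to constants: small $\Gamma$ gives stability and large $\Gamma$ gives instability.

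### 4.3. An explicit unstable velocity

Strong interaction makes the instability possible at moderate photon ratios. Suppose that

$$1+\nu+2m^2\nu=0,\tag{17}$$

so that $\nu<0$. We keep $\nu,m$ fixed and let $\kappa\to0+$. Constants may now depend on $\nu$, and $\tilde O$ denotes a bound up to a power of $L$. We use the stronger norm

$$\|f\|_1=\|f\|+\kappa^{-1}\sup|f'|/\Theta.$$

The operator $\mathcal K$ maps into this space, so its nonzero eigenvalues and their multiplicities are unchanged.

Put $\sigma=D\psi=P+Q/\kappa$. Equations (13) and (14) give $|\sigma|\lesssim L\|f\|\Theta/r$ and

$$B(\tilde f,f)=-2\nu\kappa\big([\tilde\sigma,\rho f]+[\sigma,\rho\tilde f]\big)+\tilde O(\kappa^2)\|\tilde f\|\|f\|.\tag{18}$$

Let $\omega=e^{\mu\xi}$ for $\xi<0$ and $\omega=e^{-\mu_2\xi}$ for $\xi>0$. For $\|f\|_1\le1$ we have

$$f=f(0)\omega+\tilde O(\kappa r)\Theta,\qquad\sigma=\big(\sigma(0)+f(0)\xi\big)\rho\omega+\frac{\tilde O(\kappa)\,\Theta}{1+\kappa r}.$$

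For $|\xi|\le1/\kappa$, the second formula follows by integrating $(r^2\sigma)'=f+\nu\kappa r^2\sigma+\kappa r^2P$. Outside this interval it follows from the bound on $\sigma$.

Direct differentiation gives $\mathcal L(\xi\rho\omega/2)=D(\rho\omega)$, and hence $[\tilde\sigma,\rho\omega]=[\tilde f,\xi\rho\omega/2]$. We substitute these expressions into (18) and use (16) and $4m^2\nu\kappa=-2\mu$. The result is

$$m^2\mathcal Kf=\lambda_1(f)v_1+\lambda_2(f)v_2+\mathcal K_1f,\qquad\|\mathcal K_1\|_1=\tilde O(\kappa),\tag{19}$$

with a new remainder $\mathcal K_1$. Here $\lambda_1(f)=\sigma(0)$, $\lambda_2(f)=f(0)$, and

$$v_i=-2\mu\,\partial^{-2}\chi_i,\qquad\chi_1=\rho^2\omega,\qquad\chi_2=(\xi\rho^2+\xi\rho/2)\omega.$$

The norms of $v_i$ and $\lambda_i$ are $\tilde O(1)$. By (11),

$$\lambda_1(f)=[\chi_0,f],\qquad\chi_0=\frac{\mathrm{sgn}\,\xi\;n(|\xi|)\,\omega}{2n(0)},\qquad n(0)=\frac\pi2+O(\kappa).$$

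Let us evaluate the matrix $T_{ij}=\lambda_i((1-\mathcal K_1)^{-1}v_j)$.

*Diagonal entries.* Since $\partial^{-2}\chi_1=\frac\pi2\xi_++O(1+\kappa\xi_+)$, we get $\lambda_1(v_1)=1+\tilde O(\kappa)$. Direct integration gives $\lambda_2(v_2)=1+O(\kappa)$. So $T_{11}$ and $T_{22}$ are both $1+\tilde O(\kappa)$.

*The entry $T_{12}$.* Each of $\chi_0,\chi_2$ is $\omega$ times an odd function that is positive for $\xi>0$ and comparable to $1/\xi$ for $\xi\ge1$. Since $\mu_2>\mu$, their primitives $\partial^{-1}\chi_{0,2}$ are negative everywhere, and bounded away from zero for $|\xi|\le1/\kappa$. Hence

$$\lambda_1(v_2)=-2\mu\,[\partial^{-1}\chi_0,\partial^{-1}\chi_2]\le-\mathrm{const}<0,$$

and the same bound holds for $T_{12}$.

*The entry $T_{21}$.* We have $v_1(0)=-\mu(1+o(1))$. Expanding $(1-\mathcal K_1)^{-1}$ and using (19) gives

$$T_{21}=(m^2\mathcal Kv_1)(0)-v_1(0)+\tilde O(\kappa^2).$$

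It remains to find the limit of $B(F_0,\partial^{-2}\chi_1)$. Both arguments have norm $O(1/\mu L)$, so (14) permits dominated convergence in (13). They tend to $\xi_+$ and $f_1=(1+\xi n_0(-\xi))/2$, whose slopes at $+\infty$ are $A=1$ and $A=\pi/2$. For each of them (11) gives

$$P\to-\frac{A\,n_0(-\xi)}{\pi\varepsilon},\qquad Q\to-\frac{A\rho}{\pi\varepsilon}.$$

The required integrals are

$$\int\rho^2f_1=\frac{3\pi}8,\quad\int\rho^2\xi_+=\frac12,\quad\int\rho h\,n_0(-\xi)=-\frac\pi4,\quad\int\rho^2=\frac\pi2.$$

They give $B\to5\nu/(4\varepsilon)-1/(2\varepsilon^2)$. With (17), it follows that

$$T_{21}=-2\mu\Big(\frac34+\frac1{2\varepsilon|\nu|}+o(1)\Big).$$

Thus $\det(1-T)=\tilde O(\kappa^2)-T_{12}T_{21}<0$ for small $\kappa$.

We now use the Leray-Schauder index [13]. For a real compact operator $\mathcal C$ with $1-\mathcal C$ invertible, it equals $(-1)^N$, where $N$ counts the eigenvalues of $\mathcal C$ greater than one with multiplicity. It is multiplicative, and it is constant along continuous families of such operators.

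By (19), the index of $1-m^2\mathcal K$ for small $\kappa$ is $\mathrm{sgn}\det(1-T)=-1$. For large $\kappa$ it is $+1$, because (15) and (16) give $\|\mathcal K\|\lesssim1/\mu$. Equation (12) therefore has a nonzero solution at some intermediate $\kappa$. Both indices persist under small changes of $\nu$ and $m$.

Finally, (17) is equivalent to $4+b^2(1-\nu)(1+3\nu)=0$.

**Result 3.** *For every $|b|>1$, the soliton with*

$$\nu=\nu_c=\frac{1-2\sqrt{1+3/b^2}}3$$

*has an unstable mode with real $\kappa$. So do all solitons with $\nu$ in a neighbourhood of $\nu_c$.*

At $\nu_c$ the peak pump intensity $\gamma^2/(1-\nu)$ is minimal along the family. As $|b|\to\infty$, the photon ratio $N_2/N_1$ of this unstable soliton tends to 2.

### 4.4. Nonlinear decay without interaction

Let $b=0$, so that every soliton is spectrally stable. For real fields, $s=\frac i2\sin\theta$ and $J=\sin^2(\theta/2)$, and (1) becomes

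$$(\partial_z-\partial_\tau)E_1=-\tfrac12E_2\sin\theta,\quad(\partial_z+\partial_\tau)E_2=\tfrac12E_1\sin\theta,\quad\theta=2\int_{-\infty}^\tau E_1E_2\,d\tau'.$$

The right sides are locally Lipschitz in $L^2\times L^2$, and $N=N_1+N_2$ is conserved. The solution is therefore unique and global.

Let $S=\int E_1E_2\,d\tau$. The energy-area relation familiar from two-photon transparency [3,14], and the Cauchy-Schwarz inequality, read

$$\frac{dN_2}{dz}=-\frac{dN_1}{dz}=\sin^2S,\qquad S\le\sqrt{N_1N_2}.$$

Put $\Delta=N_2-N_1$ and $g=\pi-\sqrt{N_1N_2}$. Suppose that their input values satisfy $\Delta_0\ge0$ and $g_0>0$. Then $\Delta$ is nondecreasing. From $4N_1N_2=N^2-\Delta^2$ we obtain

$$g\ge g_0+\frac{\Delta^2-\Delta_0^2}{8\pi}.$$

As long as $S>\pi/2$, we have $\sin S\ge\sin(\pi-g)\ge2g/\pi$, and so $d\Delta/dz\ge8g^2/\pi^2$. Consequently $S\le\pi/2$ at some distance

$$z_*\le\frac{\pi^2}8\int_{\Delta_0}^\infty\Big(g_0+\frac{\Delta^2-\Delta_0^2}{8\pi}\Big)^{-2}d\Delta\le\min\Big(\frac{\pi^3}{2\Delta_0g_0},\ \frac5{g_0^{3/2}}\Big).$$

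Every soliton (3) with $b=0$ has $|\int E_1E_2^*d\tau|=\pi$, whatever its velocity, position and phases. If one of them lies at $L^2$ distance $d$ from the solution at $z_*$, then $\pi\le\pi/2+\sqrt N\,d+d^2/2$.

A soliton with $\nu\le0$, multiplied by $1-\delta$, has $\Delta_0\ge0$ and $g_0=\pi(2\delta-\delta^2)$. This proves the following.

**Result 4.** *For $b=0$, every algebraic soliton with $V\le V_*=2V_1V_2/(V_1+V_2)$ is orbitally unstable in $L^2$. If its amplitudes are multiplied by $1-\delta$, with $\delta>0$ arbitrarily small, the pulse reaches a distance at least $\sqrt{N+\pi}-\sqrt N$ from the whole soliton family. This happens within a length $O(\delta^{-1})$ for $V<V_*$ and $O(\delta^{-3/2})$ for $V=V_*$.*

## 5. CONCLUSION

The algebraic polariton exists at every velocity between $V_2$ and $V_1$, but its stability depends on that velocity. The reduction (9) shows that exponential growth is caused entirely by the atomic interaction. Any nonzero interaction destabilizes the slowest solitons and leaves the fastest spectrally stable. For bounded $b$, the parameter $\Gamma$ separates the two regimes up to constant factors. Without interaction, the solitons with $N_2\ge N_1$ decay nonlinearly although they have no growing mode.

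These conclusions concern the heavy-exciton model (1). We have not evaluated the constants in Results 1 and 2, nor decided the intermediate parameter range apart from Result 3. Nonlinear stability of the fast solitons, and the extension of Result 4 to $b\ne0$, remain open.

## REFERENCES

1. D. Jaksch, C. Bruder, J.I. Cirac, C.W. Gardiner, and P. Zoller, "Cold bosonic atoms in optical lattices", *Phys.Rev.Lett.* **81**, 3108 (1998).
2. A.I. Maimistov and E.V. Kazantseva, "Nonlinear polaritons in Bose-Einstein condensates in optical lattices", arXiv:nlin/0311007 (2003).
3. N. Tan-no, T. Shirahata, K. Yokoto, and H. Inaba, "Coherent transient effect in Raman pulse propagation", *Phys.Rev.* **A12**, 159 (1975).
4. A.E. Kaplan, P.L. Shkolnikov, and B.A. Akanaev, "Bright-bright 2π solitons in stimulated Raman scattering", *Opt.Lett.* **19**, 445 (1994); A.E. Kaplan, *Phys.Rev.Lett.* **73**, 1245 (1994).
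5. V.S. Gerdjikov and N.A. Kostov, "Inverse scattering transform analysis of Stokes-anti-Stokes stimulated Raman scattering", arXiv:patt-sol/9502001 (1995).
6. C.R. Menyuk, "Transient solitons in stimulated Raman scattering", *Phys.Rev.Lett.* **62**, 2937 (1989).
7. D.V. Skryabin, F. Biancalana, D.M. Bird, and F. Benabid, "Effective Kerr nonlinearity and two-color solitons in photonic band-gap fibers filled with a Raman active gas", *Phys.Rev.Lett.* **93**, 143907 (2004).
8. I.V. Barashenkov, D.E. Pelinovsky, and E.V. Zemlyanaya, "Vibrations and oscillatory instabilities of gap solitons", *Phys.Rev.Lett.* **80**, 5117 (1998).
9. J. Yang, B.A. Malomed, and D.J. Kaup, "Embedded solitons in second-harmonic-generating systems", *Phys.Rev.Lett.* **83**, 1958 (1999).
10. E.A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Chapter 3.
11. J. Aguilar and J.M. Combes, "A class of analytic perturbations for one-body Schrödinger Hamiltonians", *Commun.Math.Phys.* **22**, 269 (1971).
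12. P. Deift and E. Trubowitz, "Inverse scattering on the line", *Comm.Pure Appl.Math.* **32**, 121 (1979).
13. K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985), Chapter 2.
14. I.A. Poluektov, Yu.M. Popov, and V.S. Roitberg, "Self-induced transparency effect", *Usp.Fiz.Nauk* **114**, 97 (1974).
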